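\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
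\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}

\numberwithin{equation}{section}
\begin{document}

\title[Stable sheaves on abelian surfaces]
{A short proof of Yoshioka's theorem on moduli spaces of stable sheaves
on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20}
\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface, $\widehat{X}$ its dual and $H$ an
ample class on $X$. We write the elements of
$H^{ev}(X,\ZZ)=\ZZ\oplus H^2(X,\ZZ)\oplus\ZZ$ as triples, so that the
Mukai pairing is
\[
 \langle (r,\xi,a),(r',\xi',a')\rangle=(\xi,\xi')-ra'-r'a .
\]
A Mukai vector is a triple with $\xi\in\NS(X)$. The Mukai vector of a
sheaf or complex $E$ is $v(E):=\ch(E)=(\rk E,c_1(E),\chi(E))$.
Let $M_H(v)\subset\overline{M}_H(v)$ be the moduli spaces of Gieseker
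stable and semi-stable sheaves with Mukai vector $v$. By Mukai
\cite{Mu2}, $M_H(v)$ is a holomorphic symplectic manifold of dimension
$\langle v^2\rangle+2$, if it is not empty.

\begin{defn}
Let $v=(r,\xi,a)$ be a primitive Mukai vector with
$\langle v^2\rangle=2n>0$. The triple $(X,H,v)$ is {\it admissible}, if
(1) either $r>0$, or $r=0$ and $\xi$ is effective, and
(2) $\overline{M}_H(v)=M_H(v)$.
\end{defn}

Unless $r=a=0$, condition (2) holds for a general $H$.
Let $\cF$ be the Fourier-Mukai functor of the Poincar\'{e} line bundle.
A base point $E_0\in M_H(v)$ determines a morphism
\[
 \fa_v:M_H(v)\to X\times\widehat{X},\qquad
 E\mapsto\bigl(\det\cF(E-E_0),\ \det(E-E_0)\bigr).
\]
Let $K_H(v)$ be any fiber of $\fa_v$, and let
$\theta_v:v^{\perp}\to H^2(K_H(v),\QQ)$ be the Mukai homomorphism
(section \ref{subsect:theta}). The purpose of this paper is to give a
short proof of the two main theorems of Yoshioka's paper \cite{Y1}.

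\begin{thm}[Yoshioka]\label{thm:1}
Let $(X,H,v)$ be admissible with $\langle v^2\rangle=2n$. Then $M_H(v)$ is
non-empty and connected, and
\begin{enumerate}
\item[(1)] $\fa_v$ is an Albanese map of $M_H(v)$,
\item[(2)] $M_H(v)$ and $\widehat{X}\times\Hilb_X^n$ are deformation
equivalent.
\end{enumerate}
\end{thm}

\begin{thm}[Yoshioka]\label{thm:2}
Assume moreover that $n\geq 3$. Then
\begin{enumerate}
\item[(1)] $K_H(v)$ is an irreducible symplectic manifold in the deformation
class of the generalized Kummer variety $K_{n-1}$,
\item[(2)] $\theta_v$ is a Hodge isometry of $v^{\perp}$ onto
$H^2(K_H(v),\ZZ)$ with Beauville's bilinear form.
\end{enumerate}
\end{thm}

Statements of this kind are proved by moving to rank 1 through
deformations of $X$ and correspondences between moduli spaces
(\cite{GH}, \cite{O1}, \cite{Y1}), and we do the same. The work lies in
controlling stability along the way. The proof in \cite{Y1} is divided
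into cases according to $r$ and $\gcd(r,\xi)$. It uses relative
Fourier-Mukai transforms on elliptic surfaces, the behavior of $\fa_v$
under general Fourier-Mukai transforms, and families of moduli spaces
which are constructed as algebraic spaces so that the polarization may
jump. Perego and Rapagnetta \cite[sect.~2]{PR} gave a more elementary
proof of the deformation equivalence, valid also for non-primitive $v$,
with the Poincar\'{e} bundle as the only non-trivial kernel. It relies on
the irreducibility theorem of \cite{KLS}, and through it on the
non-emptiness proved in \cite{Y1}. For K3 surfaces, Bottini \cite{Bo}
gave a proof based on Bridgeland stability conditions in families.

Our proof rests on two points. The first is a numerical criterion
(Theorem \ref{thm:FM}) for the functor $\cG(E):=\cF(E)^{\vee}$ to
preserve stability. It holds for every polarization and every rank,
including 0. It is also symmetric in $r$ and $a$, so that a single
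argument treats $\cG$ and its inverse. The second is that each family of
polarized abelian surfaces contains a surface with no walls at all for
the given $r$ and $n$ (Lemma \ref{lem:nowall}). On such a surface one may
change the polarization and twist by line bundles freely.

Let us explain how they are combined. We write $[r,c,a]$ for the type of
a triple with $H$ primitive and $v=(r,cH,a)$. For a suitable $m\gg0$, the
functor $E\mapsto\cG(E(mH))$ takes any admissible triple to one with
$r\geq n$ and $\gcd(r,\xi)=1$ for which all $\mu$-semi-stable sheaves are
$\mu$-stable. After a further twist, $\xi$ can serve as the polarization.
The rest of the proof is the chain
\begin{equation}\label{eq:chain}
 [r,c,a]\ \sim\ [r,1,a+cN]\ \sim\ [r,1,1]\ \sim\ [1,1,r],\qquad N\gg0 .
\end{equation}
The first two steps are twists on surfaces without walls, and the last
one is $\cG$. There is no division into cases, all the families are
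projective, and no wall is crossed. Non-emptiness and connectedness are
obtained together with the other assertions.

Several of the ideas come from earlier work. The preservation of
stability for $E(mH)$, $m\gg0$, and the $\mu$-stability of the transform
(Corollary \ref{cor:asymptotic}) are in substance due to Yoshioka
\cite[sect.~3]{Y2}, \cite{Y3}, who allows more general kernels. The
comparison of the ratios $\rk/\deg$ and $\chi/\deg$ by means of
Bogomolov's inequality is also his. A condition like ours appears in
the study of Bridgeland walls (\cite{YY}, \cite{Y4}), and
Lemma \ref{lem:tilt} is a form of the compatibility of Fourier-Mukai
functors with tilting (\cite{Hu}, \cite{Y3}). The use of $\xi+rmH$ as a
polarization is O'Grady's \cite{O1}. Lattices of rank 2 and large
discriminant were used to avoid walls in \cite{P} and \cite{O2}, and the
estimate in Lemma \ref{lem:nowall} is essentially \cite[Lem.~4.3]{O2}.
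Our contribution is the direct proof of the symmetric criterion and the
reduction \eqref{eq:chain}.

We use none of these results without proof, and we use no result of
\cite{Y1}. We quote only the general theory of moduli of sheaves and of
abelian varieties, Mukai's basic results on $\cF$ and on smoothness, and
the foundational results of Beauville and Fujiki.

Sections 2 and 3 recall these facts. In section 4, we prove the
criterion. In section 5, we treat rank 1 and then the general case.
Section 6 is an appendix which contains the standard deformation
argument.

\section{Preliminaries}

{\it Notation.}
We set $\deg E:=(c_1(E),H)$. The cohomology sheaves of an object $E$ of
the bounded derived category $\mathbf{D}(X)$ are $\cH^i(E)$, and
$E^{\vee}$ is its derived dual. We often use the same letter for a line
bundle and its class. We call an admissible triple {\it standard}, if the
conclusions of Theorem \ref{thm:1} and, when $n\geq3$, those of Theorem
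\ref{thm:2} hold for it. Since 2-dimensional complex tori form a
connected family, the deformation classes of $\widehat{X}\times\Hilb^n_X$
and $K_{n-1}$ depend only on $n$.

\subsection{Mukai homomorphism}\label{subsect:theta}
Let $\cE$ be a quasi-universal family of similitude $\rho$ on
$M_H(v)\times X$ (\cite[sect.~4.6]{HL}), and let
\[
 \kappa\in H^2(M_H(v),\QQ)\otimes H^{ev}(X,\QQ)
\]
be the corresponding K\"{u}nneth component of $\ch(\cE)/\rho$. For
$x\in v^{\perp}$, the class $\langle x,\kappa\rangle\in H^2(M_H(v),\QQ)$
is independent of $\cE$, and $\theta_v(x)$ is its restriction to
$K_H(v)$. Since $\ch(\cE)$ is algebraic, $\theta_v$ is a morphism of
Hodge structures, where $H^0(X)$ and $H^4(X)$ are given type $(1,1)$. So
in Theorem \ref{thm:2} (2), we only have to prove that $\theta_v$ is an
isometry onto $H^2(K_H(v),\ZZ)$.

\subsection{Change of polarization}
Bogomolov's inequality \cite[Thm.~3.4.1]{HL} says that
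$\langle v(E)^2\rangle\geq0$ for every $\mu$-semi-stable torsion free
sheaf $E$.

Fix $v=(r,\xi,a)$ with $r>0$ and $\langle v^2\rangle=2n$. A {\it wall}
is a hyperplane $\zeta^{\perp}$ with
\begin{equation}\label{eq:wall}
 \zeta\in\NS(X),\qquad -r^2n/2\leq(\zeta^2)<0 .
\end{equation}
The walls are locally finite in the ample cone \cite[Lem.~4.C.2]{HL}.
Let $E$ be torsion free with $v(E)=v$. For a saturated subsheaf $F$ with
$0<\rk F<r$, we set $\zeta_F:=r\,c_1(F)-(\rk F)\xi$. If $E$ is
$\mu_H$-semi-stable and $(\zeta_F,H)=0$, then $\zeta_F$ is $0$ or
satisfies \eqref{eq:wall} (\cite[Thm.~4.C.3]{HL}). We consider the
condition
\begin{itemize}
\item[$(\mu)$] every $\mu_H$-semi-stable sheaf with Mukai vector $v$ is
$\mu_H$-stable.
\end{itemize}
It implies $\overline{M}_H(v)=M_H(v)$. If it holds for $v$, then it
holds for $ve^L$, and $\otimes L$ identifies $M_H(v)$ with $M_H(ve^L)$,
for any line bundle $L$. The next lemma is well known.

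\begin{lem}\label{lem:chamber}
Let $H,H'$ be ample classes such that every wall which meets the segment
$[H,H']$ contains $H$. If $(\mu)$ holds for $H$, then it holds for $H'$,
and $M_H(v)=M_{H'}(v)$.
\end{lem}

\begin{proof}
Let $E$ be torsion free with $v(E)=v$, and set $H_t:=(1-t)H+tH'$ for
$0\leq t\leq1$. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, only
finitely many classes $\zeta_F$ are non-negative on $H$ or on $H'$. If
there is none, $E$ is $\mu$-stable for both. Otherwise let $\phi(t)$ be
the maximum of $(\zeta_F,H_t)$ over these classes. It suffices to show
that $\phi$ has no zero. Let $t_0$ be its smallest zero. Then $t_0$ is
rational, and $t_0>0$ by $(\mu)$. Every $\zeta_F$ which attains the
maximum at $t_0$ is $0$ or defines a wall through $H_{t_0}$, and hence
vanishes on the whole segment. So $\phi=0$ near $t_0$, a contradiction.
\end{proof}

\subsection{Beauville's bilinear form}\label{subsect:B}
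We use the following facts from \cite{B} and \cite{F}.
\begin{enumerate}
\item[(B1)] On a compact K\"{a}hler manifold with trivial canonical bundle,
holomorphic forms are parallel for a Ricci-flat metric. Hence the Albanese
map is a submersion.
\item[(B2)] K\"{a}hler deformations of an irreducible symplectic manifold
$K$ are irreducible symplectic. Beauville's form $B_K$ on $H^2(K,\ZZ)$ is
integral, indivisible, of signature $(3,b_2-3)$, and invariant under
deformation. If $\dim K=2m$, then $\int_Kx^{2m}$ is a positive constant
times $B_K(x,x)^m$.
\item[(B3)] For $n\geq3$, the fiber $K_{n-1}$ of the sum map
$\sigma:\Hilb_X^n\to X$ over $0$ is an irreducible symplectic manifold
of dimension $2n-2$ with $b_2=7$.
\end{enumerate}

\section{Fourier-Mukai functor}

\subsection{Notation}
Let $\cP$ be the normalized Poincar\'{e} line bundle on
$X\times\widehat{X}$. For $E\in\mathbf{D}(X)$, we set
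\[
 \cF(E):=\mathbf{R}p_{\widehat{X}*}(\cP\otimes p_X^*E),\qquad
 \cG(E):=\cF(E)^{\vee},\qquad \cG^i(E):=\cH^i(\cG(E)).
\]
In particular $\cG^{-1}$ always means a cohomology sheaf. The same
letters denote the functors from $\widehat{X}$ to $X$. By
\cite[Thm.~2.2, (3.8)]{Mu1}, we have $\cF\circ\cF\cong(-1)^*[-2]$ and
$\cF(E)^{\vee}\cong(-1)^*\cF(E^{\vee})[2]$. Hence $\cG$ is a
contravariant equivalence with
\[
 \cG\circ\cG\cong\mathrm{id}.
\]
By \cite[Prop.~1.17]{Mu3}, it acts on Mukai vectors by
\[
 v=(r,\xi,a)\longmapsto\widehat{v}:=(a,\widehat{\xi},r),
\]
where $\xi\mapsto\widehat{\xi}$ is a Hodge isometry
$H^2(X,\ZZ)\to H^2(\widehat{X},\ZZ)$. The class $\widehat{H}$ is ample
(\cite[Prop.~3.11]{Mu1}). We use it for degrees and stability on
$\widehat{X}$. Thus $\cG$ preserves $\deg$ and exchanges $\rk$ and $\chi$.

\subsection{Relation to $\fa_v$ and $\theta_v$}

\begin{prop}\label{prop:transport}
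Let $(X,H,v)$ and $(X',H',v')$ be admissible. Let $\Psi$ be either
$\otimes L$ for a line bundle $L$ (with $X'=X$) or $\cG$ (with
$X'=\widehat{X}$). Assume that $\Psi$ induces a bijection
$M_H(v)\to M_{H'}(v')$. Then one triple is standard if and only if the
other is.
\end{prop}

\begin{proof}
A perfect complex on $S\times X'$ whose derived restrictions to the
fibers over $S$ are sheaves is an $S$-flat sheaf (\cite[Lem.~4.3]{Br}).
So $\Psi$ and its inverse preserve flat families. Hence the bijection is
an isomorphism, and it takes a quasi-universal family to a
quasi-universal family.

For a class $\gamma$ in the Grothendieck group with $\ch(\gamma)=0$, we
set $\fa(\gamma):=(\det\cF(\gamma),\det\gamma)$. Let $\fa(\gamma)=(x,y)$.
Since $\cG\circ\cG\cong\mathrm{id}$, we get $\fa(\cG(\gamma))=(-y,-x)$.
The class $\gamma-(\cP_y-\cO_X)$ has rank $0$ and trivial determinant.
So it is a combination of classes of points, and it is fixed by
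$\otimes L$. Therefore
\[
 \fa(\gamma\otimes L)-\fa(\gamma)
 =\fa\bigl((L-\cO_X)\otimes(\cP_y-\cO_X)\bigr)=(\psi(y),0)
\]
for a morphism $\psi:\widehat{X}\to X$. In both cases $\fa_{v'}$ is the
composition of $\fa_v$ with an isomorphism, and the two maps have the
same fibers.

Finally, $\otimes L$ multiplies $\kappa$ by $e^L$. By the
Grothendieck-Riemann-Roch theorem, $\cG$ replaces $\kappa$ by
$-\widehat{\kappa}$, where the hat acts on the second factor and the sign
is the effect of the dual on $H^2(M_H(v),\QQ)$. Thus
$\theta_{v'}(ue^L)=\theta_v(u)$, respectively
$\theta_{v'}(-\widehat{u})=\theta_v(u)$, for $u\in v^{\perp}$. So
$\theta_v$ and $\theta_{v'}$ differ by an isometry
$v^{\perp}\cong{v'}^{\perp}$.
\end{proof}

\section{Isomorphisms induced by $\cG$}

In this section $H$ is any ample class, and $v$ need not be primitive.

\subsection{A numerical criterion}
Let $\fT$ be the class of sheaves all of whose non-zero torsion free
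quotients have positive degree. Let $\fF$ be the class of torsion free
sheaves all of whose subsheaves have degree $\leq0$. By the
Harder-Narasimhan filtration, $(\fT,\fF)$ is a torsion pair. A sheaf in
$\fT$ has degree $\geq0$, with equality only if it has finite length.

\begin{lem}\label{lem:tilt}
\begin{enumerate}
\item[(1)] For a sheaf $E$, $\cG^i(E)=0$ if $i>0$.
\item[(2)] For $C\in\fF$, $\cG^0(C)$ has finite length.
\item[(3)] Let $A\in\mathbf{D}(X)$ satisfy $\cH^i(A)=0$ for $i>0$ and
$\cH^0(A)\in\fT$. Then $\cG^i(A)=0$ for $i<-1$, and $\cG^{-1}(A)\in\fF$.
\end{enumerate}
\end{lem}

\begin{proof}
The derived fiber of $\cG(E)$ at $y\in\widehat{X}$ is the dual of
$\mathbf{R}\Gamma(X,E\otimes\cP_y)$. This gives (1), and shows that the
fiber of $\cG^0(C)$ at $y$ is dual to $\Hom(\cP_y^{\vee},C)$. Filter $C$
by $\mu$-stable torsion free sheaves $C_i$ of degree $\leq0$. A non-zero
map $\cP_y^{\vee}\to C_i$ identifies $\cP_y^{\vee}$ with the reflexive
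hull of $C_i$. This happens for finitely many $y$, and we get (2).

In (3), Serre duality gives $H^i(X,A\otimes\cP_y)=0$ for $i\geq2$ and all
$y$. So $\cG(A)$ is locally a complex of vector bundles in degrees
$\geq-1$. Hence $\cG^i(A)=0$ for $i<-1$, and $\cG^{-1}(A)$ is torsion
free. Let $B\in\fT$ be its subsheaf with quotient in $\fF$, and form the
triangle $B[1]\to\cG(A)\to R$. Then $R$ has no cohomology in degrees
$<-1$, and $\cH^{-1}(R)\in\fF$. By (1) and (2), $\cG^2(R)=0$ and
$\cG^1(R)=\cG^0(\cH^{-1}(R))$ has finite length. The triangle
$\cG(R)\to A\to\cG(B)[-1]$ now gives $\cG^0(B)=0$ and an exact sequence
\[
 \cH^0(A)\to\cG^{-1}(B)\to\cG^1(R).
\]
Since $\fT$ is closed under quotients, $\deg\cG^{-1}(B)\geq0$. The
vanishing already proved applies to $B$ as well, so $\cG^{-1}(B)$ is the
only cohomology sheaf of $\cG(B)$. Hence
$\deg B=-\deg\cG^{-1}(B)\leq0$. As $B\in\fT$ is torsion free, $B=0$.
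\end{proof}

For an object $E$ with $\deg E>0$, we set
\[
 p(E):=\left(-\frac{\rk E}{\deg E},\ \frac{\chi(E)}{\deg E}\right)\in\QQ^2,
\]
and we order $\QQ^2$ lexicographically. For sheaves of positive degree
and of the same dimension, this is the order of the reduced Hilbert
polynomials. Sheaves of dimension 1 are larger than those of dimension 2.
Comparing first coordinates, we see the following for objects $U,V$:
\begin{equation}\label{eq:add}
\begin{gathered}
 \text{if $v(V)=v(U)+v(C)$ with $0\ne C\in\fF$, $\rk U\geq0$ and
 $\deg V>0$,}\\
 \text{then $\deg V\leq\deg U$ and $p(V)<p(U)$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thm:FM}
Let $v=(r,\xi,a)$ be a Mukai vector with $r,a\geq0$ and $d:=(\xi,H)>0$.
Assume that
\begin{itemize}
\item[$(*)$] there is no Mukai vector $v'=(r',\xi',a')$ such that, with
$d':=(\xi',H)$,
\[
 \langle{v'}^2\rangle\geq0,\qquad 0<d'\leq d,\qquad
 \frac{r'}{d'}>\frac{r}{d},\qquad\frac{a'}{d'}>\frac{a}{d}.
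\]
\end{itemize}
Then $\cG$ gives a bijection between the semi-stable (resp. stable)
sheaves with Mukai vector $v$ and those with Mukai vector $\widehat{v}$.
\end{thm}

\begin{proof}
The assumptions also hold for $\widehat{v}$, so it suffices to treat one
direction. Let $E$ be semi-stable with $v(E)=v$, and set $F:=\cG(E)$.

(1) {\it The cohomology of $F$.} Since $E\in\fT$, Lemma \ref{lem:tilt}
shows that $F$ has cohomology only in degrees $-1$ and $0$, and that
$\cH^{-1}(F)\in\fF$. For $C\in\fF$, we have
\[
 \Hom(\cH^0(F),C)=\Hom(F,C)=\Hom(\cG(C),E)=\Hom(\cG^0(C),E)=0,
\]
because $E$ is pure of positive dimension. Thus $\cH^0(F)\in\fT$. Its
rank is $a+\rk\cH^{-1}(F)$. If this is $0$, then $F=\cH^0(F)$ has degree
$d$. So $\deg\cH^0(F)>0$ in any case.

(2) {\it A semi-stable quotient.} Refine the filtration of $\cH^0(F)$ by
dimension of support by the Harder-Narasimhan filtrations. Apart from a
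subsheaf of finite length, the factors are semi-stable sheaves of
positive degree with strictly decreasing $p$. Let $B$ be the last factor.
The kernel of $\cH^0(F)\to B$ lies in $\fT$. By additivity and
\eqref{eq:add},
\[
 0<\deg B\leq\deg\cH^0(F)\leq d,\qquad p(B)\leq p(\cH^0(F))\leq p(F),
\]
and $p(B)=p(F)$ only if $F=B$.

(3) {\it The transform of $B$.} Form the triangle $A\to F\to B$. Then
Lemma \ref{lem:tilt} (3) applies to $A$. By the triangle
$\cG(B)\to E\to\cG(A)$, the object $\cG(B)$ is a sheaf and there is an
exact sequence
\[
 0\to\cG^{-1}(A)\to\cG(B)\to E,\qquad \cG^{-1}(A)\in\fF .
\]
Let $I\subset E$ be the image. Then $\deg I\geq\deg B>0$. By
\eqref{eq:add} and the semi-stability of $E$, we get
$p(\cG(B))\leq p(I)\leq p(E)$.

(4) {\it $F$ is a semi-stable sheaf.} Assume that $F\ne B$. We write
$v':=v(\cG(B))=(r',\xi',a')$, $s:=r'/d'-r/d$ and $t:=a'/d'-a/d$. By (3)
and (2),
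\[
 (-s,t)=p(\cG(B))-p(E)\leq(0,0),\qquad (-t,s)=p(B)-p(F)<(0,0).
\]
So $s,t\geq0$. The second inequality excludes $t=0$, and then the first
excludes $s=0$. In particular $\rk B=a'>0$, and Bogomolov's inequality
for $B$ gives $\langle{v'}^2\rangle\geq0$. This contradicts $(*)$. Hence
$F=B$.

(5) {\it Stability.} If $F$ is not stable, there is an exact sequence
$0\to F_1\to F\to F_2\to0$ of non-zero semi-stable sheaves with
$p(F_i)=p(F)$. The assumptions of the theorem hold for $v(F_i)$, since
$\deg F_i\leq d$. By (4), we get an exact sequence of sheaves
$0\to\cG(F_2)\to E\to\cG(F_1)\to0$ with $p(\cG(F_i))=p(E)$. So $E$ is not
stable.
\end{proof}

\subsection{Two applications}

\begin{cor}[cf. \cite{Y2}, \cite{Y3}]\label{cor:asymptotic}
Let $v=(r,\xi,a)$ be a Mukai vector with $r>0$, or with $r=0$ and
$(\xi,H)>0$. We set $v_m:=ve^{mH}$. Then for $m\gg0$,
\begin{enumerate}
\item[(1)] $v_m$ satisfies the assumptions of Theorem \ref{thm:FM},
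\item[(2)] a sheaf with Mukai vector $\widehat{v_m}$ is semi-stable (resp.
stable) if and only if it is $\mu$-semi-stable (resp. $\mu$-stable).
\end{enumerate}
\end{cor}

\begin{proof}
Let $h:=(H^2)$ and $d:=(\xi,H)$. Then
\begin{equation}\label{eq:twist}
 v_m=(r,\xi_m,a_m)=(r,\ \xi+rmH,\ a+md+rm^2h/2)
\end{equation}
has degree $d_m=d+rmh$. The number $Q:=d_m^2-2hra_m$ is independent of
$m$, while $a_m/d_m\to\infty$. Replacing $v$ by $v_m$, we may assume that
$a,d>0$ and $2ha>Qd$.

We claim that $(*)$ holds even if $a'/d'>a/d$ is weakened to
$a'/d'\geq a/d$. Indeed, such a $v'$ satisfies $r'/d'\geq r/d+1/d^2$. By
the Hodge index theorem and $\langle{v'}^2\rangle\geq0$,
\[
 1\geq\frac{h({\xi'}^2)}{{d'}^2}\geq2h\,\frac{r'}{d'}\,\frac{a'}{d'}
 \geq2h\left(\frac{r}{d}+\frac{1}{d^2}\right)\frac{a}{d}
 =1+\frac{2ha-Qd}{d^3}>1,
\]
which is absurd. This proves the claim and (1).

Let $F$ be $\mu$-semi-stable with $v(F)=\widehat{v}$, and let
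$0\to F_1\to F\to F_2\to0$ be an exact sequence of non-zero torsion free
sheaves of the same slope. The $F_i$ are $\mu$-semi-stable, so the claim
applies to $v'=v(\cG(F_i))$. It gives $\chi(F_i)/\deg F_i\leq r/d$ for
$i=1,2$. By additivity, both are equalities, that is, $p(F_1)=p(F)$. Hence
$F$ is semi-stable, and it is stable only if there is no such sequence.
The converse implications always hold.
\end{proof}

\begin{cor}\label{cor:rank1}
Assume that $\NS(X)=\ZZ H$ and $(H^2)=2(n+r)$ with $r\geq n>0$. Then
$(1,H,r)$ satisfies the assumptions of Theorem \ref{thm:FM}.
\end{cor}

\begin{proof}
A vector $v'$ as in $(*)$ has $\xi'=H$, $r'\geq2$ and $a'\geq r+1$. Then
$\langle{v'}^2\rangle\leq2(n+r)-4(r+1)<0$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

\subsection{Generalized Kummer variety}
The rank 1 case is essentially due to Beauville \cite{B}. The statement
over $\ZZ$ was worked out in \cite{Y1}, so we include a proof.

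\begin{prop}\label{prop:rank1}
An admissible triple with $r=1$ is standard.
\end{prop}

\begin{proof}
By Proposition \ref{prop:transport}, we may assume that $v=(1,0,-n)$.
Then $M_H(v)=\Hilb_X^n\times\widehat{X}$ and, up to a translation,
$\fa_v(I_Z\otimes\cP_y)=(-\sigma(Z),y)$. A morphism from $\Hilb_X^n$ to an
abelian variety induces a symmetric rational map, hence a symmetric
morphism, on $X^n$. Such a morphism factors through the sum. So $\sigma$
is an Albanese map, and Theorem \ref{thm:1} holds.

Let $n\geq3$. Translations identify all fibers of $\sigma$ with
$K:=K_{n-1}$. By (B3), it remains to study $\theta_v$. Let
$\cZ\subset K\times X$ be the universal subscheme. We set
$\delta:=-c_1(p_{K*}\cO_{\cZ})$ and
$\widetilde{\eta}:=p_{K*}([\cZ]\,p_X^*\eta)$ for $\eta\in H^2(X,\QQ)$.
From $\ch(I_{\cZ})=1-\ch(\cO_{\cZ})$, we get
\[
 v^{\perp}=\{(t,\eta,nt)\mid t\in\ZZ,\ \eta\in H^2(X,\ZZ)\},\qquad
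 \theta_v(t,\eta,nt)=-(\widetilde{\eta}+t\delta).
\]
Let $\Gamma:=\{u\in\ZZ^n\mid\sum u_i=0\}$. The Hilbert-Chow morphism
$K\to(X\otimes\Gamma)/\mathfrak{S}_n$ is birational. Its exceptional
divisor $D$ has class $2\delta$. It maps onto the locus $\Delta$ of
non-reduced cycles, which has codimension 2, and a general fiber
$\ell\cong\mathbb{P}^1$ has $(\delta,\ell)=-1$. The class
$\widetilde{\eta}$ is the pull-back of the class on the quotient which
corresponds to $\eta^{(n)}:=\sum_ip_i^*\eta$ on
$X\otimes\Gamma\subset X^n$. As an alternating form on
$H_1(X,\ZZ)\otimes\Gamma$,
\begin{equation}\label{eq:tensor}
 \eta^{(n)}(\alpha\otimes u,\beta\otimes w)=\eta(\alpha,\beta)\,(u\cdot w).
\end{equation}

(1) {\it $\theta_v$ is bijective.} For $\alpha,\beta\in H_1(X,\ZZ)$,
consider the map $S^1\times S^1\to X\otimes\Gamma$ given by
$\alpha\otimes(e_1-e_2)$ and $\beta\otimes(e_1-e_3)$, where $e_i$ is the
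standard basis of $\ZZ^n$. A general translate misses the diagonals,
which have real codimension 4. So it gives an integral 2-cycle in
$K\setminus D$. The class $\widetilde{\eta}+t\delta$ has the value
$\eta(\alpha,\beta)$ on this cycle and the value $-t$ on $\ell$. Hence for
rational $\eta$ and $t$, it is integral (resp. zero) only if $\eta$ and
$t$ are. Since $b_2(K)=7$ and $K$ is simply connected, $\theta_v$ maps
$v^{\perp}$ isomorphically onto $H^2(K,\ZZ)$.

(2) {\it $\theta_v$ is an isometry.} We set $s:=(\eta^2)/2$ and $m:=n-1$.
Taking the Pfaffian of \eqref{eq:tensor}, we get
\[
 \int_{X\otimes\Gamma'}(\eta^{(n)})^{2j}=(2j)!\,(\disc\Gamma')^2s^j
\]
for every primitive sublattice $\Gamma'\subset\Gamma$ of rank $j$. We
have $\disc\Gamma=n$. The lattice $\Gamma':=\{u\in\Gamma\mid u_1=u_2\}$ is
the orthogonal complement of the primitive sublattice of $\ZZ^n$ spanned
by $\sum e_i$ and $e_1-e_2$, so $\disc\Gamma'=2n$. The map
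$X\otimes\Gamma'\to\Delta$ has degree $(n-2)!$. Therefore
\begin{gather*}
 \int_K\widetilde{\eta}^{\,2m}=\frac{(2m)!\,n^2}{n!}\,s^m,\qquad
 \int_K\widetilde{\eta}^{\,2m-1}\delta=0,\\
 \int_K\widetilde{\eta}^{\,2m-2}\delta^2
 =\frac12\int_D\widetilde{\eta}^{\,2m-2}\delta
 =-\frac12\cdot\frac{(2m-2)!\,(2n)^2}{(n-2)!}\,s^{m-1}.
\end{gather*}
These three formulas say that
\[
 \int_K(\widetilde{\eta}+t\delta)^{2m}\equiv
 \frac{(2m)!\,n^2}{n!}\,(s-nt^2)^m \pmod{t^3}.
\]
We apply (B2) and take $m$-th roots, first at $t=0$ and then as power
series in $t$ for $s\ne0$. It follows that
$B_K(\widetilde{\eta}+t\delta,\widetilde{\eta}+t\delta)$ is a constant
multiple of $2s-2nt^2=\langle(t,\eta,nt)^2\rangle$. Both bilinear forms
are indivisible and of signature $(3,4)$, so the constant is $1$.
\end{proof}

\subsection{An abelian surface without walls}
From now on $n$ is fixed.

\begin{defn}
An admissible triple $(X,H,v)$ with $\langle v^2\rangle=2n$ has
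{\it type} $[r,c,a]$, if $H$ is primitive and $v=(r,cH,a)$ with $r,c>0$.
\end{defn}

The type determines $(H^2)=2k$ by $kc^2=n+ra$. We only consider types for
which $k$ is a positive integer. By Proposition \ref{prop:deform} in the
appendix, if one admissible triple of a given type is standard, then all
are. In this case we say that the type is standard.

\begin{lem}\label{lem:nowall}
Let $k,r,N$ be positive integers with $N>(k+1)r^2n/4$. There is an
abelian surface $Y$ with $\NS(Y)=\ZZ H\oplus\ZZ f$, where $H$ is ample and
\[
 (H^2)=2k,\qquad (H,f)=N,\qquad (f^2)=0 .
\]
No class on $Y$ satisfies \eqref{eq:wall}.
\end{lem}

\begin{proof}
Take $z_1,z_2$ in the upper half plane, algebraically independent over
$\QQ$. Let $Y:=\CC^2/\Lambda$, where $\Lambda$ has the basis
\[
 \lambda_1=(z_1,k/N),\quad\lambda_2=(1,0),\quad
 \lambda_3=(k/N,z_2),\quad\lambda_4=(0,k).
\]
Poincar\'{e} duality identifies $\NS(Y)$ with the kernel of
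$\det:\bigwedge^2\Lambda\to\CC$, and the intersection form with the wedge
product. The kernel has the basis
\[
 H=k\,\lambda_1\wedge\lambda_2+\lambda_3\wedge\lambda_4,\qquad
 f=N\lambda_1\wedge\lambda_2+\lambda_2\wedge\lambda_4,
\]
with the stated intersection numbers. After changing the signs of both
classes if necessary, $H$ is ample.

Let $\zeta=xH+yf$ satisfy \eqref{eq:wall}, and set $b:=r^2n/4$. We may
assume that $x>0$. Since $(\zeta^2)=2x(kx+Ny)$, we get $x\leq b$ and
$-b\leq kx+Ny<0$. Hence $y<0$ and $N\leq-Ny\leq kx+b\leq(k+1)b$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:twist}
Let $[r,c,a]$ be a type with $\gcd(r,c)=1$. For all $N\gg0$, it is
standard if and only if $[r,1,a+cN]$ is standard.
\end{prop}

\begin{proof}
Take $Y$ as in Lemma \ref{lem:nowall}, and set $v:=(r,cH,a)$. There are no
walls, and $\gcd(r,c)=1$ excludes $\zeta_F=0$. So $(\mu)$ holds. The class
$H':=cH+rf$ is primitive. It is ample, since $({H'}^2)>0$ and $(H',H)>0$.
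By Lemma \ref{lem:chamber}, $(\mu)$ holds for $H'$ and
$M_H(v)=M_{H'}(v)$. Hence a line bundle of class $f$ gives a bijection
\[
 M_H(v)\to M_{H'}(ve^f),\qquad ve^f=(r,H',a+cN).
\]
Both triples are admissible, and Proposition \ref{prop:transport} applies.
\end{proof}

\subsection{General case}
Let $(X,H,v)$ be admissible with $v=(r,\xi,a)$. We may assume that $H$ is
primitive. In (I) and (II), we replace the triple by means of Proposition
\ref{prop:transport}.

(I) {\it We may assume that $r\geq n$, $\gcd(r,\xi)=1$ and $(\mu)$
holds.} We use the notation \eqref{eq:twist}. A prime $q$ which divides
both $\xi_m$ and $a_m$ divides $n=(\xi_m^2)/2-ra_m$. Whether $q$ divides
both depends only on $m$ modulo $q$. If it does for $m=0$, then
$q\nmid r$ as $v$ is primitive, and so $q$ does not divide
$\xi_1=\xi+rH$. By the Chinese remainder theorem, there are arbitrarily
large $m$ with $\gcd(a_m,\xi_m)=1$. Take one such that $a_m\geq n$ and
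Corollary \ref{cor:asymptotic} applies. Twisting by $H$ preserves
stability and semi-stability. Hence, by Theorem \ref{thm:FM}, the triple
$(\widehat{X},\widehat{H},(a_m,\widehat{\xi_m},r))$ is admissible, and
$E\mapsto\cG(E(mH))$ maps $M_H(v)$ bijectively onto its moduli space. It
satisfies $(\mu)$ by Corollary \ref{cor:asymptotic} (2).

(II) {\it We may assume that the triple has a type $[r,c,a]$ with
$r\geq n$ and $\gcd(r,c)=1$.} We twist again by $mH$, which keeps the
conditions in (I) and the set of walls. For $m\gg0$, we have
$\xi+rmH=cH'$ with $c>0$ and $H'$ primitive and ample. The ray of $H'$
tends to that of $H$. By the local finiteness of the walls, Lemma
\ref{lem:chamber} allows us to replace $H$ by $H'$.

(III) {\it It suffices to treat the type $[r,1,1]$.} Take $N\gg0$. We
apply Proposition \ref{prop:twist} to $[r,c,a]$ with the integer $N$, and
to $[r,1,1]$ with the integer $a+cN-1$. Each of these two types is
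standard if and only if $[r,1,a+cN]$ is.

(IV) {\it The type $[r,1,1]$ is standard.} A very general
$(1,n+r)$-polarized abelian surface $(Y,H)$ has $\NS(Y)=\ZZ H$. The triple
$(Y,H,(1,H,r))$ is standard by Proposition \ref{prop:rank1}. By Corollary
\ref{cor:rank1}, Theorem \ref{thm:FM} and Proposition
\ref{prop:transport}, the triple
$(\widehat{Y},\widehat{H},(r,\widehat{H},1))$ is admissible and standard.
Its type is $[r,1,1]$.

This completes the proof of Theorems \ref{thm:1} and \ref{thm:2}. \qed

\section{Appendix: Families of polarized abelian surfaces}

We need only the simplest form of the deformation argument of \cite{GH},
\cite{O1} and \cite{Y1}, in which $c_1$ is a multiple of the polarization
of the family.

\begin{prop}\label{prop:deform}
If one admissible triple of type $[r,c,a]$ is standard, then every
admissible triple of this type is standard.
\end{prop}

\begin{proof}
A primitive ample class of square $2k$ is a polarization of type $(1,k)$.
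Let $T$ be a connected component of the fine moduli space of
$(1,k)$-polarized abelian surfaces with a sufficiently high level
structure (\cite[Chap.~7]{MFK}, \cite[Chap.~8]{LB}). It is a smooth
quasi-projective quotient of the Siegel space. The universal family
$\cX\to T$ is projective, and every $(1,k)$-polarized abelian surface
occurs as a fiber $(\cX_t,H_t)$.

The relative moduli space $\fM\to T$ of $H_t$-semi-stable sheaves with
Mukai vector $v_t=(r,cH_t,a)$ is projective (\cite[Thm.~4.3.7]{HL}). So
the points over which there is a properly semi-stable sheaf form a
Zariski closed subset. We remove it. Then $T$ is still connected, and it
parametrizes all admissible triples of the given type.

The morphism $\fM\to T$ is now smooth by \cite[Thm.~1.17]{Mu2}. Indeed,
for a stable sheaf $E$ the trace $\Ext^2(E,E)\to H^2(\cO_{\cX_t})$ is an
isomorphism, and it takes the obstruction to extending $E$ to the
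obstruction to extending $\det E$. The latter vanishes, because the part
of $\Pic_{\cX/T}$ with class $cH_t$ is a torsor under the dual abelian
scheme $\widehat{\cX}$. In particular, since one fiber of $\fM\to T$ is
non-empty and connected, so are all, and they are deformation equivalent.

It suffices to show that, over a small ball $U\subset T$, one fiber is
standard only if all are. We normalize $\fa_{v_t}$ by a section of $\fM$
over $U$, and get a holomorphic map
\[
 \fa:\fM_U\to(\cX\times_T\widehat{\cX})_U .
\]
The map $\fa_{v_t}$ is an Albanese map if and only if it induces an
isomorphism on $H^1(\;\cdot\;,\ZZ)$. This condition is independent of
$t\in U$. So Theorem \ref{thm:1} holds for all $t\in U$ if it holds for
one. In that case, $\fa$ is a proper submersion by (B1). Thus the fibers
of all the maps $\fa_{v_t}$, $t\in U$, form one smooth family of
projective manifolds over a connected base. The construction of
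\cite[Prop.~4.6.2]{HL} gives a quasi-universal family on
$\fM\times_T\cX$, so the maps $\theta_{v_t}$ form a homomorphism of local
systems on this base. By (B2), Theorem \ref{thm:2} holds for all members
of the family if it holds for one.
\end{proof}

\begin{thebibliography}{MFK}

\bibitem[B]{B}
Beauville, A.,
{\it Vari\'{e}t\'{e}s K\"{a}hleriennes dont la premi\`{e}re classe de Chern
est nulle,}
J. Diff. Geom. {\bf 18} (1983), 755--782

\bibitem[Bo]{Bo}
Bottini, A.,
{\it Stable sheaves on K3 surfaces via wall-crossing,}
arXiv:2103.09661

\bibitem[Br]{Br}
Bridgeland, T.,
{\it Equivalences of triangulated categories and Fourier-Mukai transforms,}
Bull. London Math. Soc. {\bf 31} (1999), 25--34

\bibitem[F]{F}
Fujiki, A.,
{\it On the de Rham cohomology group of a compact K\"{a}hler symplectic
manifold,}
Adv. Studies in Pure Math. {\bf 10} (1987), 105--165

\bibitem[G-H]{GH}
G\"{o}ttsche, L., Huybrechts, D.,
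{\it Hodge numbers of moduli spaces of stable bundles on K3 surfaces,}
Internat. J. Math. {\bf 7} (1996), 359--372

\bibitem[Hu]{Hu}
Huybrechts, D.,
{\it Derived and abelian equivalence of K3 surfaces,}
J. Algebraic Geom. {\bf 17} (2008), 375--400

\bibitem[H-L]{HL}
Huybrechts, D., Lehn, M.,
{\it The geometry of moduli spaces of sheaves,}
2nd ed., Cambridge Univ. Press, 2010

\bibitem[KLS]{KLS}
Kaledin, D., Lehn, M., Sorger, Ch.,
{\it Singular symplectic moduli spaces,}
Invent. Math. {\bf 164} (2006), 591--614

\bibitem[L-B]{LB}
Lange, H., Birkenhake, Ch.,
{\it Complex Abelian Varieties,}
Springer-Verlag, 1992

\bibitem[Mu1]{Mu1}
Mukai, S.,
{\it Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard
sheaves,}
Nagoya Math. J. {\bf 81} (1981), 153--175

\bibitem[Mu2]{Mu2}
Mukai, S.,
{\it Symplectic structure of the moduli space of sheaves on an abelian or K3
surface,}
Invent. Math. {\bf 77} (1984), 101--116

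\bibitem[Mu3]{Mu3}
Mukai, S.,
{\it Fourier functor and its application to the moduli of bundles on an
abelian variety,}
Adv. Studies in Pure Math. {\bf 10} (1987), 515--550

\bibitem[MFK]{MFK}
Mumford, D., Fogarty, J., Kirwan, F.,
{\it Geometric Invariant Theory,}
3rd ed., Springer-Verlag, 1994

\bibitem[O1]{O1}
O'Grady, K.,
{\it The weight-two Hodge structure of moduli spaces of sheaves on a K3
surface,}
J. Algebraic Geom. {\bf 6} (1997), 599--644

\bibitem[O2]{O2}
O'Grady, K.,
{\it Modular sheaves on hyperk\"{a}hler varieties,}
arXiv:1912.02659

\bibitem[P]{P}
Perego, A.,
{\it A note on deformations of moduli spaces of sheaves on K3 surfaces,}
arXiv:1102.1847

\bibitem[P-R]{PR}
Perego, A., Rapagnetta, A.,
{\it Irreducible symplectic varieties from moduli spaces of sheaves on K3 and
Abelian surfaces,}
Algebraic Geometry {\bf 10} (2023), 348--393

\bibitem[Y-Y]{YY}
Yanagida, S., Yoshioka, K.,
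{\it Bridgeland's stabilities on abelian surfaces,}
arXiv:1203.0884

\bibitem[Y1]{Y1}
Yoshioka, K.,
{\it Moduli spaces of stable sheaves on abelian surfaces,}
Math. Ann. {\bf 321} (2001), 817--884, math.AG/0009001

\bibitem[Y2]{Y2}
Yoshioka, K.,
{\it A note on Fourier-Mukai transform,}
math.AG/0112267

\bibitem[Y3]{Y3}
Yoshioka, K.,
{\it Stability and the Fourier-Mukai transform II,}
Compositio Math. {\bf 145} (2009), 112--142

\bibitem[Y4]{Y4}
Yoshioka, K.,
{\it Fourier-Mukai transforms by a family of stable sheaves and preservation
of stability,}
arXiv:2610.19449

\end{thebibliography}
\end{document}
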